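# Exact Correlations and Percolation in Networks of Growing Fibre Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study 2D networks formed by depositing fibres that are always kept when they overlap the deposit, and otherwise kept with probability $p$. We first establish the limit shape of a single cluster. We then express the density autocorrelation function of the network exactly, for every $p$ and every coverage, through clusters grown from one and two seeds. For constant $p$ the correlations decay faster than exponentially, at a rate that we determine uniformly in the coverage. A power law in the seeding is passed on to the mass with an exact amplitude. As $p\to0$ the correlation function tends to an explicit universal form, and the percolation threshold diverges as $p^{-1/3}$, not as the predicted $p^{-1/2}$.

&nbsp;

Paper, filters and nonwoven mats are made by letting fibres settle from a suspension. In the best understood deposition models, those of random sequential adsorption [1], a particle that overlaps the deposit is rejected. Fibres tend to do the opposite. They stick together and gather into flocs, and the sheet records this in the spatial correlations of its mass.

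Provatas, Ala-Nissila and Alava [2] modelled a floc as a cluster that keeps only the fibres which overlap it. They found that its radius grows as $BN^{1/3}$ with the number $N$ of fibres. Their main result is a formula for the density autocorrelation function of a network of such clusters. It takes the clusters to be independent and additive, replaces each by its mean profile, and needs the pair distribution of their centres as an input.

The flocculation model of Ref. [3], reviewed in [4], instead grows the clusters in place, by keeping a fibre that lands on empty ground with probability $p$. Reference [3] gives an approximate pair distribution for small $p$ below percolation, with a fitted number of clusters. It also reports correlations that resemble a power law up to a cutoff, and a mean-field percolation threshold $\eta_c\propto p^{-1/2}$. We know of no exact results on the correlations or the threshold for $0<p<1$.

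In this work we derive the correlation function of that model without approximation, allowing $p$ to vary randomly in space [Eq. (7)]. From it we obtain the decay at large distances [Eqs. (11) and (13)] and the scaling form at small $p$ [Eq. (16)]. We also find the asymptotic percolation threshold [Eq. (18)].

We begin with a single cluster. A fibre is a $\lambda\times\omega$ rectangle, with $\lambda\ge\omega>0$, unit mass and diameter $\ell=\sqrt{\lambda^2+\omega^2}$. A placement $z$ consists of a centre $x_z$ and an orientation, and $dz$ is area measure times the uniform law of the orientation. The placements that overlap a given fibre have finite measure $b$, the excluded area. Deposition attempts $(z,s)$, $s>0$, form a Poisson process of intensity $dz\,ds$, so time counts attempts per unit area.

We use two standard facts about Poisson processes [5]. By the Mecke formula, the mean of a sum over $n$-tuples of distinct attempts is the integral, over $n$ inserted attempts, of the mean of the summand. By the Harris–FKG inequality, bounded decreasing functions of the process have nonnegative covariance.

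A *chain* is a time-ordered sequence of attempts, each overlapping the previous one. The cluster of Ref. [2] at time $t$ consists of a seed fibre, centred at the origin, and all chains in $(0,t]$ that start by overlapping it. Let $N(t)$ be its number of fibres, seed included, and $R(t)$ its maximal radius. The number $N(t)$ is dominated by a Yule process of rate $b$, so all its moments are finite. The mean number of $n$-step chains from the seed is $(bt)^n/n!$, and a step moves the centre by at most $\ell$. Hence

$$
P\big(R(t)\ge n\ell\big)\le (bt)^n/n! . \tag{1}
$$

The cluster has an asymptotic speed. The argument is the subadditive one of Richardson [6], used for related continuum models in [7,8], and we include it because our particles carry orientations. Let $T(y)$ be the first time at which a chain that starts by covering the origin covers $y$. Two points at distance at most $\omega/2$ are covered simultaneously at rate at least $\pi\omega^2/16$. Therefore $\langle T(y)\rangle\le c_0(1+|y|)$ for a constant $c_0$.

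Restarting from $y$ at time $T(y)$ gives $T(y+y')\le T(y)+T'(y')$, with $T'$ an independent copy. By subadditivity and isotropy, $\langle T(y)\rangle/|y|$ has a finite limit $1/v$, which is positive by Eq. (1). Now cut the segment $[0,y]$ into pieces of a large fixed length and apply the law of large numbers. This shows that the positive part of $T(y)/|y|-1/v$ tends to zero in mean. The mean of this difference also tends to zero, so

$$
T(y)/|y|\to 1/v\quad\text{in mean as } |y|\to\infty . \tag{2}
$$

To bound the radius from above, take the circle of radius $(1+\epsilon)vt$. Choose points $y_j$ on it, in a number independent of $t$, so that every point of the circle is within $\delta t$ of one of them. Suppose that a chain from the origin meets the circle by time $t$. By Markov's inequality, the nearest $y_j$ is then covered within a further time $2c_0(1+\delta t)$ with conditional probability at least $1/2$. The probability of meeting the circle is thus at most

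$$
2\sum_jP\big(T(y_j)\le t+2c_0(1+\delta t)\big),
$$

which vanishes by Eq. (2) if $2c_0\delta<\epsilon$. The first attempt that covers the origin arrives after a time of order one and then acts as a seed, so the same bound holds for $R(t)$. Equation (2) gives the matching lower bound and Eq. (1) gives uniform integrability. Thus

$$
R(t)/t\to v\quad\text{in mean square.} \tag{3}
$$

Define the *territory* $S(t)$ as the set of all $(z,s)$, $s\le t$, such that $z$ overlaps the cluster present just before time $s$. The attempts in $S(t)$ are exactly the fibres added to the seed. A point $(z,s)$ lies in $S(t)$ if $T(x_z)<s$, and only if $|x_z|\le R(s)+\ell$. We compare $S(t)$ with the cone $K(t)=\{(z,s):s\le t,\ |x_z|<vs\}$, whose measure is $|K(t)|=\pi v^2t^3/3$. Equations (2) and (3) give the first of the relations

$$
\big\langle |S(t)\,\triangle\,K(t)|\big\rangle=o(t^3),\qquad
\big\langle (N(t)-1-|S(t)|)^2\big\rangle=\langle|S(t)|\rangle . \tag{4}
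$$

The second is the variance of a compensated counting process.

It follows that $R/N^{1/3}\to B=(3v/\pi)^{1/3}$ in probability. The mean density at $x$ is $(t-|x|/v)_++o(t)$, which is the conical profile suggested in Ref. [3]. The broad edge seen in the simulations of Refs. [2,3] disappears from the scaled profile in the limit.

We now turn to the network. Each attempt is *marked* independently with probability $p(x_z)$. It is accepted if it is marked or if it overlaps an earlier accepted fibre. Here $p(x)\in[0,1]$ is a stationary isotropic random field, independent of the attempts. Constant $p$ gives the flocculation model, and we then write $q=1-p$. A random $p(x)$ plays the part of the prescribed cluster correlations of Ref. [2]. We write $E$ for the average at fixed $p(x)$ and $\langle\cdot\rangle$ for the full average.

The key step is to read time backwards, as in Harris's duality for additive processes [9] and in graphical constructions of sequential adsorption [10]. Insert an attempt $a=(z,s)$. Let $A$ consist of $a$ and all attempts reached from it by chains of decreasing time. By induction on time, $a$ is accepted if and only if $A$ contains a marked attempt. Given the attempts and the field, $a$ is therefore rejected with probability

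$$
Q(A)=\prod_{i\in A}\big(1-p(x_i)\big).
$$

Under time reversal, $A$ is precisely a single cluster grown from the seed $z$ for a time $s$. The number of accepted fibres per unit area is thus

$$
\eta(t)=\int_0^t\big(1-\langle Q(A)\rangle\big)\,ds , \tag{5}
$$

and $\langle Q(A)\rangle=\langle q^{N(s)}\rangle$ for constant $p$.

Next insert a second attempt $a'=(z',s')$ with $s'<s$. Let $A$ and $A'$ be the two backward clusters, each formed without the other inserted attempt. Let $J$ be the event that $z'$ overlaps a member of $A$ whose time exceeds $s'$. Put

$$
D=A\ \text{ on } J,\qquad D=A\cup A'\ \text{ otherwise.}
$$

In reversed time, $D$ is a cluster with two seeds. It grows from $z$ for a time $s-s'$, the seed $z'$ is planted if it lands on empty ground, and growth continues for a time $s'$.

On $J$, acceptance of $a'$ forces acceptance of $a$, so both are accepted with probability $1-Q(A')$. Off $J$, neither attempt changes the cluster of the other, and inclusion–exclusion applies. In both cases the probability that both are accepted is

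$$
1-Q(A)-Q(A')+Q(D). \tag{6}
$$

The mass density is $M(x)=\sum\varphi_z(x)$, summed over the fibres accepted by time $t$. Here $\varphi_z$ equals $1/\lambda\omega$ on the fibre and zero elsewhere, so that $\int\varphi_z(x)\,dz=1$. Let $m(x)=EM(x)$, $r=|x-y|$ and $C(r,t)=\langle M(x)M(y)\rangle-\eta^2$. We apply the Mecke formula to the diagonal and off-diagonal parts of $M(x)M(y)$ and use Eqs. (5) and (6). Separating the average over the field, we obtain

$$
\boxed{\,C(r,t)=\eta(t)\,G_1(r)+H(r,t)+\operatorname{Cov}\big(m(x),m(y)\big)\,} \tag{7}
$$

where $G_1(r)=\int\varphi_z(x)\varphi_z(y)\,dz$ and

$$
\begin{aligned}
H(r,t)&=2\int_0^t\!ds\int_0^s\!ds'\!\int\! dz\,dz'\,\varphi_z(x)\varphi_{z'}(y)\,\langle h\rangle,\\
h&=EQ(D)-EQ(A)\,EQ(A').
\end{aligned} \tag{8}
$$

Equations (7) and (8) are the central result of this paper. They hold at all densities and involve no factorization or fitted function. The first term is the self-correlation of a fibre and vanishes for $r>\ell$. The second is generated by the sticking rule. For constant $p$ its kernel is $\langle q^{|D|}\rangle-\langle q^{N(s)}\rangle\langle q^{N(s')}\rangle$, where $|D|$ is the number of fibres in $D$. The third term is inherited from the seeding and is absent for constant $p$.

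We next determine the range of $H$. Let $I\supset J$ be the event that some member of $A$ and some member of $A'$ have centres within $2\ell$ of each other. We claim that

$$
0\le p(x_{z'})\,E[Q(A);J]\ \le\ h\ \le\ E[Q(D);I]. \tag{9}
$$

For the lower bound, note that $Q(A)Q(A')\le Q(D)$ always, and that $Q(A)Q(A')\le(1-p(x_{z'}))Q(D)$ on $J$. Both $Q(A)$ and $Q(A')$ decrease when attempts are added. The Harris–FKG inequality gives $E[Q(A)Q(A')]\ge EQ(A)\,EQ(A')$, and the bound follows.

For the upper bound, define territories in reversed time. The cluster $A$ equals a given possible cluster exactly when the attempts in the territory of that cluster are its members other than $a$. Off $I$ the two territories are disjoint, and a Poisson process is independent on disjoint regions. On the complement of $I$, the law of $(A,A')$ therefore agrees with that of two independent clusters. Hence $E[Q(D);I^c]\le EQ(A)\,EQ(A')$, which proves Eq. (9).

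On $I$ there are backward chains $\gamma$ from $a$ and $\gamma'$ from $a'$, of $n\ge0$ and $n'\ge0$ steps, whose last centres are within $2\ell$. Choose them with $n+n'$ minimal, subject to $n'=0$ on $J$. Minimality makes the chains disjoint, and within each chain only consecutive fibres overlap. Since $z$ covers $x$ and $z'$ covers $y$, we have $r\le(n+n'+3)\ell$.

Let $S_\gamma$ be the set of potential attempts that overlap a later member of $\gamma$, and define $S_{\gamma'}$ likewise. Off $J$, the cluster $D$ contains all attempts in both sets. On $J$ it contains those in $S_\gamma$, and $|S_\gamma|\ge bs>bs'=|S_{\gamma'}|$. In either case $D$ contains all attempts in the larger set. Let $p_0\ge0$ be a constant lower bound for $p(x)$. When we sum over chains by the Mecke formula, the factor $Q(D)$ then contributes at most

$$
\exp\big[-p_0(|S_\gamma|+|S_{\gamma'}|)/2\big].
$$

Write $s=s_0>\dots>s_n>s_{n+1}=0$, where $s_0,\dots,s_n$ are the times of $\gamma$. Alternate fibres of $\gamma$ are disjoint, so its first $j+1$ fibres cover an area of at least $(j+1)\lambda\omega/2$. Any placement centred in this area overlaps one of them. Therefore

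$$
|S_\gamma|\ge\frac{\lambda\omega}{2}\sum_{j=0}^n(j+1)(s_j-s_{j+1}).
$$

The integral of $e^{-p_0|S_\gamma|/2}$ over all $n+1$ times is thus at most $(4/p_0\lambda\omega)^{n+1}/(n+1)!$. It is also at most $t^{n+1}/(n+1)!$. The placements contribute a factor $b^n$. Multiplying the weights of the two chains and putting $k=n+n'+2$, we find

$$
0\le H(r,t)\le\frac{2}{b^2}\sum_{k\ge r/\ell-1}\frac{(2\kappa)^k}{k!},\qquad
\kappa=b\,\min\Big(t,\frac{4}{p_0\lambda\omega}\Big). \tag{10}
$$

For constant $0<p<1$ this decay is sharp. Fix $t_0>0$ and a small $\epsilon>0$, and take $s\in(2t_0/3,t_0)$ and $s'<t_0/3$. Divide the segment from $x$ to $y$ into $n=\lceil r/(\ell-\epsilon)\rceil$ equal pieces. The placements that cover a given piece have measure at least some $c_\epsilon>0$. Divide $(t_0/3,2t_0/3)$ into $n$ equal intervals, listed in decreasing order.

Require, for each $j$, one attempt covering the $j$th piece during the $j$th interval. Require also that no other attempt before $t_0$ has its centre within $2\ell$ of the segment. This event has probability at least $(c_\epsilon t_0/3n)^ne^{-O(r)}$. On it $J$ holds and $|A|=n+1$. Equation (9) now gives $\ln H\ge-n\ln n-O(r)$ for all $t\ge t_0$. Letting $\epsilon\to0$ and using Eq. (10), we obtain

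$$
\boxed{\,\ln C(r,t)=-\big(1+o(1)\big)\,\frac r\ell\,\ln\frac r\ell\,}\qquad(r\to\infty), \tag{11}
$$

uniformly in $t\ge t_0$.

Superexponential decay at fixed time is familiar from sequential adsorption [1]. Here the number of layers grows without bound, yet the same leading decay holds at all coverages. The effective power laws of Ref. [3] can therefore describe only a bounded range of $r$, however long the deposition lasts.

A true power law must come from the third term of Eq. (7). Let $p(x)=\Psi(Y(x))$, where $Y$ is a continuous, stationary, isotropic Gaussian field with covariance $g(r)\sim g_0r^{-\alpha}$, $g_0,\alpha>0$. Let $\Psi$ take values in $[0,1]$ and have a positive, bounded, continuous derivative. The third term is the average of $\operatorname{Cov}_Y(Q(A),Q(A'))$ over two independent clusters, integrated against $\varphi_z(x)\varphi_{z'}(y)$ and over $s,s'<t$. For fixed clusters the Gaussian interpolation formula [11] reads

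$$
\operatorname{Cov}_Y\big(Q(A),Q(A')\big)=\sum_{i\in A,\,j\in A'}g(|x_i-x_j|)\int_0^1\!\big\langle\partial_iQ(A)[Y]\;\partial_jQ(A')[Y_w]\big\rangle_Y\,dw . \tag{12}
$$

Here $\partial_i$ differentiates with respect to $Y(x_i)$, and $Y_w$ is a copy of $Y$ whose cross-covariance with $Y$ is $wg$.

Let $r\to\infty$ with the shapes of the clusters fixed. Then $g(|x_i-x_j|)/g(r)\to1$. The two Gaussian vectors become independent, so the average in Eq. (12) factorizes. The derivatives are bounded by $\sup\Psi'$. Since $|x_i-x_j|$ differs from $r$ by at most $\ell(|A|+|A'|)$, the ratio of the $g$'s is bounded by a constant times $(|A|+|A'|)^\alpha$. Cluster sizes have all moments, so dominated convergence applies. With Eq. (10) we get, for each $t>0$,

$$
\boxed{\,C(r,t)\sim\chi(t)^2\,g(r)\,},\qquad
\chi(t)=-\int_0^t\Big\langle\sum_{i\in A}\partial_iQ(A)\Big\rangle ds>0 . \tag{13}
$$

By Eq. (5), $\chi$ is the derivative of $\eta(t)$ under a uniform shift of $Y$. The exponent of the seeding is thus passed on to the mass, as in the second term of the formula of Ref. [2]. The amplitude, however, is set by the mass that an extra seed adds to the existing deposit, and not by the mass of an isolated cluster.

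We return to constant $p$ and consider strong flocculation, $p\to0$. The natural units are the growth time and the radius of a cluster of $1/p$ fibres,

$$
t_*=\Big(\frac{3}{\pi v^2p}\Big)^{1/3}=\frac{3}{\pi B^2}\,p^{-1/3},\qquad \xi=vt_*=Bp^{-1/3}. \tag{14}
$$

Put $\sigma=s/t_*$, $\sigma'=s'/t_*$, $\tau=t/t_*$ and $\rho=r/\xi$. Let $K$ and $K'$ be the backward cones of speed $v$ with apexes at $a$ and $a'$, so that $p|K|=\sigma^3$ and $p|K'|=\sigma'^3$. For now keep $\sigma$ and $\sigma'$ bounded. The following limits are then uniform in $a$ and $a'$.

By Eq. (4), $p|A|-\sigma^3$ and $p|A'|-\sigma'^3$ tend to zero in mean. The variance identity in Eq. (4) also applies to the union of the two territories, so $p|A\cup A'|-p|K\cup K'|\to0$ in mean as well.

On $J$ we have $|x_z-x_{z'}|\le R(s-s')+\ell$, where $R$ refers to the reversed cluster $A$. By Eq. (3) this is at most $v(s-s')+o(\xi)$, except with vanishing probability. In that case $p|K'\setminus K|\to0$. Hence $p|D|-p|K\cup K'|\to0$ in probability, whether or not $J$ occurs. Since $\ln q=-p+O(p^2)$, it follows that

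$$
h=e^{-\sigma^3-\sigma'^3}\big(e^{3V/\pi}-1\big)+o(1). \tag{15}
$$

Here $V(\sigma,\sigma',\rho)$ is the common volume of two cones of unit slope and heights $\sigma,\sigma'$, which stand on a plane with their axes a distance $\rho$ apart.

To include late times, note that $0\le h\le\langle q^{N(s)}\rangle$, because $D\supset A$. Clusters grown from the same seed in disjoint time windows are independent. They share only the seed, and all lie in the full cluster. Thus

$$
\langle q^{N(s)}\rangle\le\langle q^{N(t_*)-1}\rangle^{\lfloor\sigma\rfloor}\le2^{-\lfloor\sigma\rfloor}
$$

for small $p$, since $\langle q^{N(t_*)-1}\rangle\to1/e$. Large $\sigma$ therefore contributes uniformly little to Eqs. (5) and (8). We conclude that, as $p\to0$ and uniformly over all $r\ge0$ and $t\ge0$,

$$
\boxed{\begin{aligned}
\eta/t_*&=F(\tau)+o(1), & F(\tau)&=\int_0^\tau\big(1-e^{-\sigma^3}\big)\,d\sigma,\\
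H/t_*^2&=\Phi(\rho,\tau)+o(1), & \Phi(\rho,\tau)&=\int_0^\tau\!\!\int_0^\tau e^{-\sigma^3-\sigma'^3}\big(e^{3V/\pi}-1\big)\,d\sigma\,d\sigma' .
\end{aligned}} \tag{16}
$$

In particular, the normalized correlation function $C/\eta^2$ tends to $\Phi/F^2$ for each $\tau>0$. The shape of the fibres enters only through $B$.

The volume $V$ is elementary. It vanishes for $\rho\ge\sigma+\sigma'$ and equals $\pi\min(\sigma,\sigma')^3/3$ for $\rho\le|\sigma-\sigma'|$. In between, put $\mu=(\sigma+\sigma')/\rho$ and $\nu=(\sigma-\sigma')/\rho$. Then

$$
V=\frac{\sigma^3\psi+\sigma'^3\psi'}{3}-\frac{\rho^3\mu}{6}\sqrt{(\mu^2-1)(1-\nu^2)}+\frac{\rho^3}{12}(1-\nu^2)^{3/2}\operatorname{arcosh}\mu , \tag{17}
$$

where $\cos\psi=(1+\mu\nu)/(\mu+\nu)$ and $\cos\psi'=(1-\mu\nu)/(\mu-\nu)$. Indeed, this expression vanishes at $\mu=1$. Its derivative in $\mu$, at fixed $\nu$ and $\rho$, is $\rho/2$ times

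$$
\sigma^2\psi+\sigma'^2\psi'-\tfrac12\rho^2\sqrt{(\mu^2-1)(1-\nu^2)},
$$

which is the common area of the two bases.

The kernel in Eq. (15) is the known two-time correlation function of the Kolmogorov–Johnson–Mehl–Avrami model of nucleation and growth [12]. What Eq. (16) adds is that the microscopic fibre model converges to it. The function $\Phi$ is the covariance of $\max_i(\tau-\tau_i-|x-x_i|)_+$, where the nuclei $(x_i,\tau_i)$ are Poisson with intensity $3/\pi$. The limiting correlations are thus those of the *upper envelope* of the conical profiles, not of their sum.

For $\tau\ll1$, $\Phi$ reduces to $(3/\pi)\iint V$, the covariance of the sum. This is the first term of the formula of Ref. [2], with a conical profile and an average over cluster ages. At $\rho=0$ it equals $\tau^5/10$ and grows without bound, whereas $\Phi(0,\tau)$ saturates at $\Gamma(5/3)-\Gamma(4/3)^2\approx0.105$.

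Finally we consider percolation. Let $t_c$ be the critical time for the accepted fibres to contain an unbounded connected set, and let $\eta_c=\eta(t_c)$. In the units of Eq. (14), the marked attempts are Poisson nuclei of intensity exactly $3/\pi$. Let $\mathcal B(\tau)$ be the union of the discs of radius $\tau-\tau_i$ around the nuclei with $\tau_i<\tau$. This is a Boolean model with uniformly distributed radii, in which a point is covered on average $\theta=\tau^3$ times. By scaling, its percolation depends only on $\theta$. Call the critical value $\theta_c$.

We use the following theorem for planar Boolean models with bounded radii [13]. One has $0<\theta_c<\infty$. As $L\to\infty$, the probability that the discs cross a rectangle of size $L$ and fixed aspect ratio tends to 1 if $\theta>\theta_c$, and to 0 if $\theta<\theta_c$.

Fix $\tau$ with $\tau^3\ne\theta_c$. Choose $\epsilon$ so that $\theta_c^{1/3}$ lies outside $[\tau-2\epsilon,\tau+\epsilon]$. Tile the scaled plane by squares of side $L>\tau+2\epsilon$. For a tile $\Delta$, let $k\Delta$ be the concentric square of side $kL$. Call $\Delta$ *good* if the following three conditions hold.

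(i) No chain before time $t$ runs through $5\Delta$ from its boundary to $3\Delta$.

(ii) For every marked attempt before time $t$ that meets $5\Delta$, the cluster grown from it up to time $t$ lies within distance $\tau-\tau_i+\epsilon$ of $x_i$. It also covers every point of the grid $\epsilon\mathbb Z^2$ within distance $\tau-\tau_i-\epsilon$ of $x_i$.

(iii) If $\tau^3>\theta_c$, the annulus $3\Delta\setminus\Delta$ contains a circuit of $\mathcal B(\tau-2\epsilon)$ around $\Delta$. If $\tau^3<\theta_c$, the annulus is not crossed by $\mathcal B(\tau+\epsilon)$.

Condition (iii) has probability close to 1 for large $L$, by the quoted theorem applied to four $3L\times L$ rectangles. A chain that violates (i) needs $n\ge L\xi/\ell-2$ steps. For large $L$ we have $(bt)^n/n!\le2^{-n}$, while the mean number of possible first attempts is only polynomial in $1/p$. So (i) holds with probability tending to 1 as $p\to0$. The same is true of (ii) by Eqs. (2) and (3) and the Mecke formula, since the mean number of marked attempts involved stays bounded.

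For small $p$, goodness depends only on the attempts centred in $7\Delta$. Taking $L$ large and then $p$ small, we obtain tiles with a fixed range of dependence that are good with probability as close to 1 as we wish. By Ref. [14] they dominate independent site percolation of density close to 1. Thus good tiles percolate, and bad tiles do not, even through corners.

If $\tau^3>\theta_c$, the circuits around adjacent good tiles intersect and give an unbounded connected union of discs. When two of these discs overlap, their $\epsilon$-enlargements share a grid point, and by (ii) both fibre clusters cover it. Hence the fibres percolate.

If $\tau^3<\theta_c$, conditions (i) and (ii) place every accepted fibre that meets $3\Delta$ inside $\mathcal B(\tau+\epsilon)$, for each good $\Delta$. By (iii) an unbounded connected set of fibres could then meet only bad tiles, which is impossible.

We have shown that $t_c/t_*\to\theta_c^{1/3}$. Equation (16) now gives

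$$
\boxed{\,\lim_{p\to0}\,p^{1/3}\,\eta_c(p)=\frac{3}{\pi B^2}\int_0^{\theta_c^{1/3}}\big(1-e^{-\sigma^3}\big)\,d\sigma\, .} \tag{18}
$$

This disproves the law $\eta_c\propto p^{-1/2}$ of Ref. [3]. The mean-field argument there takes the density of clusters to be proportional to $p$. In fact nucleation continues for a time of order $t_*$, so the density is of order $pt_*\propto p^{2/3}$, as in lattice models of nucleation and growth [1,15].

To conclude, the mass correlations of a network of growing fibre clusters are determined exactly by clusters with one and two seeds. Sticking alone produces positive correlations with a superexponential tail, while a power law in the seeding survives with a known amplitude. For strong flocculation, the correlation function and the percolation threshold are fixed by the single-cluster constant $B$ and the disc threshold $\theta_c$. We have not found these two constants in closed form, nor a rate of convergence in Eqs. (16) and (18). The proofs use only that the particle is convex, centrally symmetric and of positive area, so they also cover discs, though not widthless needles.

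Equations (11), (13) and (16) suggest a test for measured mass maps of paper. A power law that persists to arbitrarily large distances cannot arise from sticking with constant $p$, and would point to correlations already present in the suspension.

&nbsp;

[1] J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).

[2] N. Provatas, T. Ala-Nissila and M. J. Alava, Phys. Rev. Lett. **75**, 3556 (1995).

[3] N. Provatas, M. Haataja, E. Seppälä, S. Majaniemi, J. Åström, M. Alava and T. Ala-Nissila, J. Stat. Phys. **87**, 385 (1997); arXiv:cond-mat/9611046.

[4] N. Provatas, M. Haataja, J. Asikainen, S. Majaniemi, M. Alava and T. Ala-Nissila, Colloids Surf. A **165**, 209 (2000).

[5] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4 and 20.

[6] D. Richardson, Proc. Cambridge Philos. Soc. **74**, 515 (1973).

[7] M. Deijfen, Adv. Appl. Probab. **35**, 303 (2003).

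[8] V. Bezborodov, L. Di Persio, T. Krüger, M. Lebid and T. Ożański, arXiv:1609.04070.

[9] T. E. Harris, Ann. Probab. **6**, 355 (1978).

[10] M. D. Penrose and J. E. Yukich, Ann. Appl. Probab. **12**, 272 (2002).

[11] C. Houdré, V. Pérez-Abreu and D. Surgailis, J. Fourier Anal. Appl. **4**, 651 (1998).

[12] K. Sekimoto, Physica A **135**, 328 (1986).

[13] D. Ahlberg, V. Tassion and A. Teixeira, Probab. Theory Relat. Fields **172**, 525 (2018); arXiv:1605.05926.

[14] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[15] P. Dehghanpour and R. H. Schonmann, Probab. Theory Relat. Fields **107**, 123 (1997).
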